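\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{On the equivalence of the CH and CHSH inequalities for two $d$-level systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cereceda showed that the CHSH-type inequality of Collins \textit{et al.} for two qutrits is equivalent to a CH-type inequality, and suggested that the latter is optimal for inefficient detectors. We extend the equivalence to all Bell inequalities with two settings per party. A quasi-distance on the outcomes gives a CH inequality, which we prove to be a facet of the local polytope exactly when the quasi-distance is extreme. For a prime number of outcomes, every nontrivial facet of Gomory's cyclic group polyhedron gives a Bell facet having both a CH and a CHSH form. This fails for every composite number. Conversely, every nontrivial Bell facet with $d$ outcomes is a restriction of one of these facets, for any prime above $72d^4$. We then prove that shift-invariant correlations of local content $w$ have threshold detection efficiency exactly $2/(3-w)$. For Fourier measurements on the maximally entangled state we determine $w$ in every dimension. The resulting threshold, $4/(2+I_d)$ with $I_d$ the value of the Collins \textit{et al.} expression, cannot be lowered by any other Bell inequality. The same holds for Cereceda's qutrit value $(9-\sqrt{33})/4$, but not for the maximally violating states in high dimension.
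\end{abstract}

\section{Introduction and notation}

Bell inequalities for two $d$-level systems are commonly written in one of two ways. Those of the CHSH type \cite{CHSH} involve only differences of outcomes modulo $d$. Those of the CH type \cite{CH} involve joint and single probabilities, with one outcome of each measurement left out. Let Alice measure $A_1$ or $A_2$ and let Bob measure $B_1$ or $B_2$, with outcomes in $\Z_d=\{0,\dots,d-1\}$. Put
\[
X_0=A_2,\qquad X_1=B_2,\qquad X_2=A_1,\qquad X_3=B_1,
\]
and, for a fixed nonzero $f\in\Z_d$, define the differences
\begin{equation}
D_1=X_0-X_1,\quad D_2=X_1-X_2,\quad D_3=X_2-X_3,\quad D_4=X_3-X_0+f \pmod d .
\label{D}
\end{equation}
For $f=-1$, the inequality of Collins \textit{et al.} (CGLMP) \cite{CGLMP} can be written as \cite{AGG}
\begin{equation}
S_d=\frac{1}{d-1}\sum_{i=1}^4\av{D_i}\geq1,\qquad\text{or}\qquad I_d=4-2S_d\leq2 .
\label{cglmp}
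\end{equation}

Cereceda \cite{Cereceda} found a CH inequality $K_3\leq0$ for qutrits such that $I_3=2+3K_3$. He computed that it tolerates detection efficiencies down to $(9-\sqrt{33})/4$ for the state of Ac\'{\i}n \textit{et al.} \cite{ADGL}. On the strength of the numerical work of Massar \textit{et al.} \cite{MPRG}, he also suggested that it is optimal in this respect.

Inequality (\ref{cglmp}) is known to have a CH form for every $d$ \cite{CG}, and to be tight, that is, a facet of the local polytope \cite{Masanes}. For $d\geq4$, however, there are other facets \cite{BGP}. Computer searches have produced lists of them for small $d$, both for the full polytope \cite{BGP,CC} and for its projection onto the differences \cite{Masanes,HWB}. Yang and Qian \cite{YQ} have recently given a general scheme that generates the facets of any given scenario from a secondary fan. These works leave open how the two types of inequality are related beyond the CGLMP family. As for optimality, local models matching (\ref{cglmp}) have been found for the maximally entangled state by linear programming in dimensions up to 16 \cite{KGZMZ,DKZ,MPRG}, and the qutrit case has been treated analytically \cite{CKKZO}. (The analogous question for communication cost is studied in Ref.~\cite{Pironio}.) We know of no proof for all $d$. Here we address both questions for an arbitrary number of outcomes.

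In Sec.~2 we construct a family of tight inequalities having both forms, and show that every nontrivial tight two-setting inequality is a restriction of one of them. In Sec.~3 we find the exact local content and noise resistance of the Fourier correlations. Sec.~4 gives the exact detection thresholds, and Sec.~5 the conclusions. Two elementary computations are deferred to the Appendix.

We use the following terms. A \emph{behaviour} consists of distributions for the four measurable pairs, $(X_0,X_1)$, $(X_1,X_2)$, $(X_2,X_3)$ and $(X_0,X_3)$, obeying the no-signaling condition. It is \emph{local} if these are marginals of a single joint distribution \cite{Fine}. It is \emph{shift invariant} if adding the same constant to all outcomes leaves it unchanged. A \emph{Bell expression} is a function
\begin{equation}
F(x_0,x_1,x_2,x_3)=F_1(x_0,x_1)+F_2(x_1,x_2)+F_3(x_2,x_3)+F_4(x_0,x_3),
\label{F}
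\end{equation}
and $\av F$ is the sum of the four corresponding means. This sum depends only on $F$, because the deterministic behaviours affinely span the no-signaling ones \cite{Masanes}.

If $F\geq0$, then $\av F\geq0$ is a Bell inequality. It is tight when $F$ spans an extreme ray of the cone of nonnegative Bell expressions. Equivalently, $F\neq0$ and every Bell expression vanishing at the zeros of $F$ is a multiple of $F$. A tight inequality is \emph{trivial} if it states that one joint probability is nonnegative.

\section{Alternative CH and CHSH inequalities}

By a \emph{quasi-distance} we mean a real function $\rho$ of two outcomes with $\rho(a,a)=0$ and
\begin{equation}
\rho(a,c)\leq\rho(a,b)+\rho(b,c).
\label{tri}
\end{equation}
Neither symmetry nor positivity is required. Two applications of (\ref{tri}) give
\begin{equation}
T_\rho=\rho(x_0,x_1)+\rho(x_1,x_2)+\rho(x_2,x_3)-\rho(x_0,x_3)\geq0 .
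\label{T}
\end{equation}
This way of deriving Bell inequalities is well known \cite{Santos,DK,ZD}. Our concern is with its tightness and completeness.

The function $g(a,b)=\rho(a,0)+\rho(0,b)-\rho(a,b)$ vanishes if either argument is $0$. Substituting it into (\ref{T}) gives the CH form
\begin{align}
K_\rho={}&\av{g(A_2,B_2)}+\av{g(B_2,A_1)}+\av{g(A_1,B_1)}-\av{g(A_2,B_1)}\nonumber\\
&-\av{g(A_1,A_1)}-\av{g(B_2,B_2)}=-\av{T_\rho}\leq0 ,
\label{K}
\end{align}
whose last two terms contain only single probabilities.

A CHSH form arises when $\rho(a,b)=h(a-b)$, where $h$ is \emph{subadditive} on $\Z_d$, meaning $h(0)=0$ and $h(u+v)\leq h(u)+h(v)$. We then write $T_h$ for $T_\rho$. Such an $h$ is nonnegative, since $0=h(du)\leq d\,h(u)$. If moreover
\begin{equation}
h(u)+h(f-u)=1\quad\text{for all }u,
\label{sym}
\end{equation}
then
\begin{equation}
S_h=\sum_{i=1}^4\av{h(D_i)}=1+\av{T_h}=1-K_\rho .
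\label{equiv}
\end{equation}
Thus $S_h\geq1$ and $K_\rho\leq0$ are the same inequality.

For $h(k)=k/(d-1)$, the function $g$ is $d/(d-1)$ times the indicator of $a\geq b\geq1$. Putting $K_d=(d-1)K_\rho/d$, we get $K_d=(d-1)(I_d-2)/2d$. At $d=3$ this is the relation of Ref.~\cite{Cereceda}, with its outcome 3 called 0.\footnote{Interchanging Bob's outcomes 1 and 2 turns $K_3$ into the expression of Kaszlikowski \textit{et al.} \cite{KKCZO}. The inequivalence of the two noted in Ref.~\cite{Cereceda} therefore refers to a fixed labeling.}

We first decide when (\ref{K}) is tight. A \emph{potential} is a function of the form $\phi(a)-\phi(b)$. Setting $x_1=x_2$ in (\ref{T}) shows that $T_\rho\equiv0$ exactly when $\rho$ is a potential. Call $\sigma$ \emph{compatible} with $\rho$ if $\sigma(a,a)=0$ and $\sigma$ satisfies (\ref{tri}) with equality wherever $\rho$ does. Call $\rho$ \emph{extreme} if it is not a potential and every compatible $\sigma$ is a multiple of $\rho$ plus a potential. These are the extreme rays of the polyhedral cone (\ref{tri}) modulo potentials, so every quasi-distance is a potential plus a sum of extreme ones.

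\begin{theorem}\label{t1}
The inequality $K_\rho\leq0$ is tight if and only if $\rho$ is extreme.
\end{theorem}

Suppose that $\rho$ is extreme and that $F$ vanishes at the zeros of $T_\rho$. Move the one-variable term $F_1(x_1,x_1)$ from $F_1$ to $F_2$. Do likewise from $F_2$ to $F_3$, and then from $F_3$ to $F_4$. We may thus assume $F_i(a,a)=0$ for $i=1,2,3$.

The points $(a,b,b,b)$, $(a,a,b,b)$ and $(a,a,a,b)$ are zeros of $T_\rho$. Hence $F_1=F_2=F_3=-F_4$, and $F=T_\sigma$ with $\sigma=F_1$. Whenever (\ref{tri}) is an equality, $(a,b,b,c)$ is also a zero. So $\sigma$ is compatible with $\rho$, and $F$ is a multiple of $T_\rho$.

Conversely, suppose that $T_\rho$ is tight and $\sigma$ is compatible with $\rho$. At a zero of $T_\rho$, both triples $(x_0,x_1,x_2)$ and $(x_0,x_2,x_3)$ saturate (\ref{tri}), so $T_\sigma$ vanishes there as well. Hence $T_\sigma=\lambda T_\rho$, and $\sigma-\lambda\rho$ is a potential. This proves Theorem~\ref{t1}.

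None of these inequalities is trivial. If $\rho$ is not a potential, then $\rho(a,b)+\rho(b,a)>0$ for some $a,b$. On these two outcomes (\ref{K}) reduces to the binary CH inequality, which two qubits violate.

We turn to the CHSH forms. Call $(u,v)$ an \emph{additive pair} of $h$ if $h(u+v)=h(u)+h(v)$. A nonzero subadditive $h$ is \emph{extreme} if its multiples are the only functions additive on all these pairs. The first half of the proof above, applied to shift-invariant $F_i$, shows that $T_h$ is then a facet of the polytope of differences. The question is whether it is also a facet of the full local polytope.

Extreme functions are familiar in integer programming. The subadditive functions obeying (\ref{sym}) form a polytope, whose vertices we call \emph{Gomory functions}. They are extreme, because this polytope is a cross-section of a face of the cone of subadditive functions. Gomory's theorem \cite{Gomory} states that the polyhedron
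\begin{equation}
\operatorname{conv}\Big\{t\in\Z_{\geq0}^{\,d-1}:\ \sum_{u\neq0}u\,t(u)\equiv f \pmod d\Big\}
\label{master}
\end{equation}
is defined by $t\geq0$ and the inequalities $\sum_u h(u)t(u)\geq1$, one facet for each Gomory function $h$.

For a proper subgroup $H$ of $\Z_d$, let $\Gamma_H$ be the graph with vertex set $\Z_d\setminus H$ in which two vertices are joined if both belong to $\{u,v,u+v\}$ for some additive pair $(u,v)$.

\begin{theorem}\label{t2}
Let $h$ be an extreme subadditive function on $\Z_d$. Then $T_h$ is tight if and only if $\Gamma_H$ is connected for every proper subgroup $H$. If $d$ is prime, this always holds. If $d$ is composite, it fails for some Gomory function.
\end{theorem}

The complex functions compatible with $\rho(a,b)=h(a-b)$ form a vector space that is invariant under shifts. It is therefore spanned by functions $\sigma(a,b)=\chi(b)s(a-b)$, with $\chi$ a character of $\Z_d$. For these, compatibility means
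\begin{equation}
s(u+v)=\chi(v)s(u)+s(v)=s(u)+\chi(u)s(v)
\label{twist}
\end{equation}
on every additive pair. Both equations hold because $(v,u)$ is additive along with $(u,v)$.

For $\chi=1$ the solutions are the multiples of $h$. For $\chi\neq1$ the potentials correspond to the multiples of $s=\chi-1$. By Theorem~\ref{t1}, tightness means that there are no other solutions.

Let $\chi\neq1$ have kernel $H$; every proper subgroup arises in this way. For $u\notin H$ put $\gamma(u)=s(u)/(\chi(u)-1)$. Equations (\ref{twist}) are then equivalent to the following:
\begin{itemize}
\item if $u,v\notin H$, then $\gamma(u)=\gamma(v)$ and $s(u+v)=\gamma(u)(\chi(u+v)-1)$;
\item if $u\in H$ and $v\notin H$, then $s(u)=0$ and $\gamma(u+v)=\gamma(v)$, and likewise with $u,v$ interchanged;
\item if $u,v\in H$, then $s(u+v)=s(u)+s(v)$.
\end{itemize}
So $\gamma$ is constant on each component of $\Gamma_H$. Conversely, any such $\gamma$, together with $s=0$ on $H$, gives a solution. A disconnected $\Gamma_H$ therefore rules out tightness.

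If $\Gamma_H$ is connected, subtract a multiple of $\chi-1$ so that $s$ vanishes outside $H$. The three cases show that $s$ is now additive on every additive pair, so $s=\lambda h$. But $h$ cannot vanish everywhere outside $H$, because each element of $H$ is a sum of two elements outside $H$. Hence $s=0$, which proves the criterion.

For prime $d$ the only case is $H=\{0\}$. Every nonzero element generates $\Z_d$, so $h$ is positive away from $0$. An additive pair of nonzero elements thus has nonzero sum. It follows that the function equal to $h$ on one component of $\Gamma_H$, and to zero elsewhere, is additive on all additive pairs. It must be a multiple of $h$, so there is only one component.

For the last assertion, take Gomory's mixed-integer function
\begin{equation}
h_f(k)=\max\{k/f,\ -k/(d-f)\},\qquad f-d\leq k\leq f,
\label{gmi}
\end{equation}
where $1\leq f\leq d-1$. Among all integer representatives of a residue, the right side is smallest for those in the stated range. Hence $h_f$ is subadditive, and its additive pairs are those for which $u$, $v$ and $u+v$, added as integers, all lie in $[0,f]$ or all lie in $[f-d,0]$.

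A function additive on these pairs is linear on both intervals, and its values at $f$ and $f-d$ agree. So $h_f$ is extreme, and it obeys (\ref{sym}). In $\Gamma_H$, the vertices of the first interval are joined to $1$ and those of the second to $-1$. The only nonzero residue common to both intervals is $f$, so $\Gamma_H$ is connected exactly when $f\notin H$. Therefore
\begin{equation}
S_{h_f}\geq1\ \text{ is tight}\quad\Longleftrightarrow\quad\gcd(f,d)=1 .
\label{gcd}
\end{equation}
Choosing for $f$ a proper divisor of $d$ greater than 1 completes the proof of Theorem~\ref{t2}.

For $f=d-1$, (\ref{gcd}) recovers Masanes' theorem \cite{Masanes}. For $2\leq f\leq d-2$ coprime to $d$, it gives facets that are not relabeled or lifted CGLMP inequalities. Indeed, for CGLMP the function $T_h$ takes at most two nonzero values, whereas $T_{h_f}$ takes the three values $c,2c,3c$, with $c=d/(f(d-f))$. To see this, use the points $(0,u,0,0)$ with $u\leq\min(f,d-f)$. When $f=2$, use also the differences $(2,2,1,-3)$; the case $f=d-2$ follows by reflection.

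We now show that these families are complete. Call $F$ a \emph{restriction} of a Bell expression $T$ with more outcomes if there are injective relabelings $\iota_0,\dots,\iota_3$ such that $T(\iota_0x_0,\dots,\iota_3x_3)$ is a positive multiple of $F$.

\begin{theorem}\label{t3}
Let $F\geq0$ be any nontrivial tight inequality with two settings per party and $d$ outcomes.

\noindent(a) $F$ is a restriction of a tight inequality $T_\rho$ with $4d$ outcomes.

\noindent(b) For every prime $p>72d^4$, $F$ is a restriction of a tight inequality $T_h$, with $h$ a Gomory function on $\Z_p$. The relabelings and the element $f$ do not depend on $F$.
\end{theorem}

Both parts rest on one observation. Suppose that a positive multiple of $F$ is a sum of nonnegative Bell expressions $G_j$ and of a nonnegative combination of trivial ones. By extremality, each summand is a multiple of $F$. Since $F$ is nontrivial, the trivial summands vanish, and some $G_j$ is a positive multiple of $F$.

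For (a), let $m$ be the largest of the $|F_i(x,y)|$. Form the complete directed graph on the points $(i,x)$, with $i=0,\dots,3$. Give the arc from $(i-1,x)$ to $(i,y)$ the length $F_i(x,y)$, for $i=1,2,3$, and give all other arcs the length $7m$. A walk containing $r\geq1$ of the latter has length at least $7mr-3m(r+1)\geq m$.

All cycles therefore have positive length, and the length $\rho$ of a shortest path is a quasi-distance. It agrees with $F_1,F_2,F_3$ on consecutive layers. Also, $\rho((0,x_0),(3,x_3))\geq-F_4(x_0,x_3)$, by the bound just given and by $F\geq0$. With $\iota_ix=(i,x)$, it follows that $F$ equals $T_\rho$ plus a nonnegative function of $(x_0,x_3)$. Decompose $\rho$ into extreme quasi-distances, and apply the observation and Theorem~\ref{t1}.

For (b), put $E=4d^4$, $f=15E$, and $\iota_ix=d^{\,i}x-(2^i-1)E$ modulo $p$. The differences (\ref{D}) become
\begin{align*}
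D_1&=E+x_0-dx_1,& D_2&=2E+dx_1-d^2x_2,\\
D_3&=4E+d^2x_2-d^3x_3,& D_4&=8E+d^3x_3-x_0 .
\end{align*}
These take $4d^2$ distinct nonzero values, which we call \emph{marked}. Each is within less than $d^4$ of its leading multiple of $E$.

A sum of at most four marked values differs from $f$, as an integer, by less than $18E<p$. If it equals $f$ modulo $p$, its leading coefficients must therefore add up to 15, and its remainders to zero. The first condition forces the coefficients $1,2,4,8$. The second reads
\[
(x_0-x_0')+d(x_1-x_1')+d^2(x_2-x_2')+d^3(x_3-x_3')=0,
\]
where $x_i$ and $x_i'$ are the two occurrences of the $i$th outcome. It forces $x_i=x_i'$ for every $i$. So the sum comes from a single point $(x_0,\dots,x_3)$.

Choose $\epsilon>0$ with $\epsilon|F_i|\leq1/20$. Give each marked value $D_i$ the cost $c(D_i)=1/4+\epsilon F_i$, evaluated at the corresponding pair of outcomes, and give every other nonzero residue the cost 1. Then every way of writing $f$ as a sum of nonzero residues costs at least 1. This is clear if an unmarked residue is used, or if there are five or more terms. In the remaining case the cost is $1+\epsilon F\geq1$.

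Thus $\sum_u c(u)t(u)\geq1$ is valid for the polyhedron (\ref{master}) on $\Z_p$. By Gomory's theorem and linear programming duality,
\[
c=\sum_j\mu_jh_j+r,\qquad \mu_j\geq0,\quad \sum_j\mu_j=1,\quad r\geq0,
\]
with Gomory functions $h_j$. Summing over the four differences gives
\[
\epsilon F=\sum_j\mu_j\,T_{h_j}(\iota_0x_0,\dots,\iota_3x_3)+\sum_{i=1}^4r(D_i).
\]
By the observation, $F$ is a restriction of some $T_{h_j}$, and this is tight by Theorem~\ref{t2}.

In particular, \emph{a two-setting behaviour is local if and only if, after one fixed relabeling of its outcomes, it satisfies the tight CHSH inequalities $S_h\geq1$ for all Gomory functions on $\Z_p$, or equivalently their CH forms (\ref{K}).}

\section{Fourier measurements and resistance to noise}

Consider a state $\sum_j\gamma_j|jj\rangle$ with real coefficients, measured in the bases of Ref.~\cite{CGLMP}:
\[
|k\rangle_{A_a}=\frac1{\sqrt d}\sum_{j=0}^{d-1}e^{2\pi ij(k+\alpha_a)/d}|j\rangle,\qquad
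|l\rangle_{B_b}=\frac1{\sqrt d}\sum_{j=0}^{d-1}e^{2\pi ij(\beta_b-l)/d}|j\rangle,
\]
with $\alpha_1=0$, $\alpha_2=1/2$ and $\beta_1=-\beta_2=1/4$. The behaviour is shift invariant. For $f=-1$, all four differences have the same distribution,
\begin{equation}
q(k)=\frac1d\Big|\sum_j\gamma_je^{2\pi ij(k+1/4)/d}\Big|^2 .
\label{q}
\end{equation}

The \emph{local content} $w$ of a behaviour $P$ is the largest weight for which $P=wL+(1-w)R$, with $L$ local and $R$ any behaviour \cite{EPR2}. By linear programming duality,
\begin{equation}
w=\min\{\av C:\ C=C_1+C_2+C_3+C_4,\ C_i\geq0,\ C\geq1\},
\label{dual}
\end{equation}
where the $C_i$ have the same arguments as in (\ref{F}). In particular $w\leq S_d$, a bound of the kind used in Ref.~\cite{BKP}. We show that it is attained.

\begin{theorem}\label{t4}
Let $I_d$ be the CGLMP value of the maximally entangled state under the above measurements. Mix this state with white noise, keeping a fraction $v$ of it. Then, for every $d\geq2$ and $0\leq v\leq1$,
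\[
w=\min\{1,\ (4-vI_d)/2\}.
\]
In particular, the behaviour is local if and only if $v\leq2/I_d$.
\end{theorem}

Put $N=d-1$. For a quadruple $\kappa$ of nonnegative integers with sum $N$, let $n_\kappa(k)$ count its entries equal to $k$. Let $\mathcal C$ be the convex cone generated by the $n_\kappa$, regarded as functions on $\{1,\dots,N\}$. (Membership in $\mathcal C$ is closely related to complete mixability \cite{WW}.) The proof uses the following criterion:
\begin{quote}
If a shift-invariant behaviour has $S_d\leq1$, and its four differences share a distribution $q$ whose restriction to $\{1,\dots,N\}$ lies in $\mathcal C$, then $w=S_d$.
\end{quote}

To see this, write $4q=\sum_\kappa\mu_\kappa n_\kappa$. Comparing first moments gives $\sum_\kappa\mu_\kappa=S_d$. Choose $\kappa$ with weight $\mu_\kappa$, permute its entries at random, take $X_0$ uniform, and put $X_i=X_{i-1}-\kappa_i$ for $i=1,2,3$. Then $D_i=\kappa_i$ for all four $i$. Each $D_i$ has weight $q(k)$ at $k\geq1$, and weight $S_d-(1-q(0))\leq q(0)$ at zero. This local measure is thus dominated by the behaviour, and $w\geq S_d$.

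We need two kinds of elements of $\mathcal C$. Let $\delta_j$ be the indicator of $j$, so that $\delta_0=0$ on our domain. Put $t_j(k)=\max(j-k,0)$ and $a_j=(j^2-1)/6$. Then $\mathcal C$ contains
\begin{equation}
u_j=\delta_j+\delta_{N-j}\quad(0\leq j\leq N),\qquad
\tau_j=\delta_{N-j}+t_j/a_j\quad(2\leq j\leq N).
\label{gens}
\end{equation}
The first comes from $(j,N-j,0,0)$. The second is an average over splittings of $j$ into three parts, given in the Appendix. The constant function $\mathbf 1=\frac12\sum_ju_j$ also lies in $\mathcal C$. The case $N=1$ is immediate, so let $N\geq2$.

For the maximally entangled state, (\ref{q}) reads $q(k)=1/(2d^2\sin^2[\pi(k+1/4)/d])$. The expansion $\pi^2/\sin^2\pi x=\sum_{n\in\Z}(x+n)^{-2}$ gives
\begin{equation}
\frac{\pi^2}{8}\,q(k)=e(k)+b(k)+b(N-k),
\label{split}
\end{equation}
where $b(k)=\sum_{n\geq0}b_0(k+nd)$, $e(k)=\sum_{n\geq0}e_0(k+nd)$, and
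\[
b_0(j)=\frac1{(4j+3)^2},\qquad e_0(j)=\frac1{(4j+1)^2}-\frac1{(4j+3)^2}=\int_1^3\frac{2\,dy}{(4j+y)^3}.
\]
All these functions are positive, decreasing and convex.

Write $\Delta y(j)=y(j-1)-2y(j)+y(j+1)$ and $\Lambda y(j)=y(j)-a_j\Delta y(j)$. In the Appendix we verify that
\begin{equation}
b_0(j)\geq e_0(j)\quad(j\geq1),\qquad \Lambda b_0(j)\geq e_0(j)\quad(j\geq2).
\label{super}
\end{equation}
Since $a_j\leq a_{j+nd}$ and $\Delta b_0\geq0$, summation over $n$ shows that (\ref{super}) also holds for $b$ and $e$.

The operator $\Lambda$ obeys a maximum principle: if $\Lambda y\geq0$ on $\{2,\dots,N-1\}$ and $y(1),y(N)\geq0$, then $y\geq0$. Indeed, a negative interior minimum would have $\Delta y\geq0$ and hence $\Lambda y<0$. The linear problem
\[
\Lambda Z=e\ \text{ on }\{2,\dots,N-1\},\qquad Z(1)=e(1),\qquad Z(N)=e(N)
\]
therefore has a unique solution. Convexity gives $\Lambda e\leq e$, and (\ref{super}) gives $\Lambda b\geq e$. The maximum principle then yields $e\leq Z\leq b$.

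Put $x=Z-e$ and $x(0)=0$. Then $0\leq x\leq b$ and $x(1)=x(N)=0$, while $x(j)=a_j\Delta Z(j)$ at interior points. Also $Z(N-1)\geq e(N-1)\geq Z(N)\geq0$. Comparing second differences and the last two values shows that
\[
Z=\sum_{j=2}^{N-1}\Delta Z(j)\,t_j+[Z(N-1)-Z(N)]\,t_N+Z(N)\,\mathbf 1 .
\]
Together with (\ref{split}), this gives
\begin{equation}
\frac{\pi^2}{8}\,q=\sum_{j=0}^N[b(j)-x(j)]\,u_j+\sum_{j=2}^{N-1}x(j)\,\tau_j+a_N[Z(N-1)-Z(N)]\,\tau_N+Z(N)\,\mathbf 1 .
\label{model}
\end{equation}
Every coefficient is nonnegative, so $q\in\mathcal C$.

Noise replaces $q$ by $vq+(1-v)/d$, which is again in $\mathcal C$, and changes $S_d$ to $(4-vI_d)/2$. The criterion proves the theorem for $v\geq2/I_d$; recall that $I_d>2$ \cite{CGLMP}. For smaller $v$, the behaviour is a mixture of the local one at $v=2/I_d$ and white noise. This completes the proof.

For qutrits the criterion needs no computation. The quadruples $(2,0,0,0)$ and $(1,1,0,0)$ show that $\mathcal C$ contains every nonnegative function. Hence $w=(4-I_3)/2$ for every state in (\ref{q}) with $I_3\geq2$.

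\section{Finite detector efficiency}

Suppose now that Alice's and Bob's particles are detected independently, with probabilities $\eta_A,\eta_B>0$. A failure is recorded as an extra outcome $\emptyset$. Locality refers to the whole resulting behaviour, so all Bell inequalities with $d+1$ outcomes are taken into account.

\begin{theorem}\label{t5}
Let a two-setting behaviour have local content $w$. With inefficient detectors it is nonlocal whenever
\begin{equation}
\frac1{\eta_A}+\frac1{\eta_B}<3-w .
\label{thr}
\end{equation}
If the behaviour is shift invariant, this condition is also necessary. For equal efficiencies its threshold is then exactly $2/(3-w)$.
\end{theorem}

For sufficiency we adapt the inequality that Massar \textit{et al.} \cite{MPRG} built from CGLMP. Take $C$ attaining (\ref{dual}). Score the $i$th pair as $C_i-1/2$ if both particles are detected, as $0$ if just one is, and as $-1/4$ if neither is.

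For predetermined outcomes, the total score is at least $-1$:
\begin{itemize}
\item with no $\emptyset$, it is $C-2\geq-1$;
\item with one $\emptyset$, only two pairs contribute, each at least $-1/2$;
\item with two, it is $0$ if they are at the same site, and at least $-3/4$ otherwise;
\item with three or four, it is $-1/2$ or $-1$, respectively.
\end{itemize}
The observed mean is $\eta_A\eta_B(w-2)-(1-\eta_A)(1-\eta_B)$. This is below $-1$ exactly when (\ref{thr}) holds.

For necessity we extend the local model of Massar and Pironio \cite{MP}, which corresponds to $w=0$. It suffices to treat equality in (\ref{thr}), because lower efficiencies are obtained by discarding outcomes locally. Write $P=wL+(1-w)R$. After averaging over shifts, $L$ and $R$ have uniform marginals, as $P$ does.

If one $X_i$ is removed, the two remaining measurable pairs share a single variable. Their distributions under $R$ can be joined by drawing that variable first, and then the other two conditionally on it. Let $R_i$ be this local strategy, completed by $X_i=\emptyset$. Mix the strategies as follows:
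\begin{center}
\begin{tabular}{ll}
strategy & weight\\\hline
$L$ & $\eta_A\eta_Bw$\\
each of $R_0$, $R_2$ & $\lambda_A=(1-\eta_A)\eta_B$\\
each of $R_1$, $R_3$ & $\lambda_B=\eta_A(1-\eta_B)$\\
all outcomes $\emptyset$ & $(1-\eta_A)(1-\eta_B)$
\end{tabular}
\end{center}
Equality in (\ref{thr}) says that $\lambda_A+\lambda_B=\eta_A\eta_B(1-w)$. For each pair of settings, the coincidences are then distributed as
\[
\eta_A\eta_BwL+(\lambda_A+\lambda_B)R=\eta_A\eta_BP .
\]
Detections by Bob alone, or by Alice alone, have weights $\lambda_A$ and $\lambda_B$ and uniform outcomes. Double failures also have the required weight. This proves Theorem~\ref{t5}.

The CH forms of Sec.~2 handle losses directly, by counting $\emptyset$ as the omitted outcome $0$. By (\ref{sym}), the average of $h$ over $\Z_d$ is $1/2$. For uniform marginals, each single-probability term in (\ref{K}) therefore equals 1, and losses change $K_\rho$ to
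\[
\eta_A\eta_B(3-S_h)-\eta_A-\eta_B .
\]
So, for a shift-invariant behaviour with $S_h=w$, the CH inequality detects nonlocality whenever any inequality does.

Combining Theorems~\ref{t4} and \ref{t5}, we find that \emph{in every dimension, the noisy maximally entangled state with Fourier measurements has a local model if and only if}
\begin{equation}
\frac1{\eta_A}+\frac1{\eta_B}\geq1+\frac{vI_d}{2}.
\label{exact}
\end{equation}
For equal efficiencies and no noise, the threshold is $4/(2+I_d)$. This establishes for all $d$ the values found numerically in Refs.~\cite{DKZ,MPRG}.

For the qutrit state of Refs.~\cite{ADGL,Cereceda}, $I_3=1+\sqrt{11/3}$. The last paragraph of Sec.~3 and Theorem~\ref{t5} then show that $(9-\sqrt{33})/4$ is the exact threshold of these correlations. No inequality improves on $K_3\leq0$ for them.

One might expect the CH form of CGLMP to remain optimal for the maximally violating states in every dimension. It does not.

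\begin{theorem}\label{t6}
Every quantum behaviour with $I_d>31/8$ is nonlocal at some common efficiency strictly below $4/(2+I_d)$.
\end{theorem}

By Theorem~\ref{t5}, it suffices to show that $w<S_d$. Suppose instead that $w=S_d$, which is less than $1/16$. In $P=wL+(1-w)R$ we have $S_d(L)\geq1$, so $S_d(R)=0$. All four differences then vanish under $R$, and $P(D_i\neq0)\leq w<1/16$.

We may take the state $\psi$ pure and the measurements projective. Let $\Pi_i^a$ be the projector for $X_i=a$, and define the unit vectors
\[
\xi_i=\bigoplus_a\Pi_i^a\psi\quad(i=0,\dots,3),\qquad \xi_4=\bigoplus_a\Pi_0^{a-1}\psi .
\]
Then $\|\xi_{i-1}-\xi_i\|^2=2P(D_i\neq0)<1/8$ for $i=1,\dots,4$, so $\|\xi_0-\xi_4\|<\sqrt2$. But $\xi_0$ and $\xi_4$ are orthogonal, a contradiction.

Zohren \textit{et al.} \cite{ZRGW} proved that, with Fourier measurements and suitable Schmidt coefficients, the quantity
\[
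\mathcal A_d=P(X_0<X_1)+P(X_1<X_2)+P(X_2<X_3)+P(X_3\leq X_0)
\]
tends to zero as $d\to\infty$. Since $S_d=(d\mathcal A_d-1)/(d-1)$, the maximal $I_d$ tends to 4. Theorem~\ref{t6} thus applies to the maximally violating states for all sufficiently large $d$.

\section{Conclusions}

The relation $I_3=2+3K_3$ is one case of a general correspondence. Every Gomory function gives a Bell inequality with both a CH and a CHSH form, and for a prime number of outcomes all of these are facets. Every nontrivial two-setting facet, for any number of outcomes, is a restriction of one of them. Up to a factor of four in the number of outcomes, classifying two-setting facets is also the same problem as classifying extreme quasi-distances. We have not listed those quasi-distances, and we do not claim that the bound $72d^4$ is optimal. Theorem~\ref{t2} does not cover facets of the polytope of differences that are not of subadditive form.

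For shift-invariant correlations, the local content determines the effect of losses exactly. This gives the complete locality condition (\ref{exact}) for Fourier measurements on the maximally entangled state, and confirms the optimality of $K_3$ for the experiment of Ref.~\cite{Cereceda}. These are statements about given correlations, tested against all Bell inequalities. Other states and measurements can tolerate lower efficiencies \cite{Eberhard}.

\section*{Appendix A.}

We first show that $\tau_j\in\mathcal C$ for $2\leq j\leq N$. Make two lists of triples of nonnegative integers $(k_1,k_2,k_3)$ with sum $j$. The first contains those with $k_2,k_3\geq1$. The second contains those with $k_3\geq1$, except $(0,0,j)$. Together they have $\binom j2+\binom{j+1}2-1=j^2-1$ members, and no entry equals $j$.

A value $k$ with $1\leq k<j$ occurs in the three positions $j-k-1$, $j-k$ and $j-k$ times in the first list. In the second it occurs $j-k$, $j-k$ and $j-k+1$ times. The total is $6(j-k)$. Appending $N-j$ to each triple and averaging $n_\kappa$ over both lists gives $\delta_{N-j}+6t_j/(j^2-1)=\tau_j$.

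We next verify (\ref{super}). The first inequality is $2(4j+1)^2\geq(4j+3)^2$. It holds at $j=1$, and hence for all larger $j$. For the second, put $z=4j+3$. Then
\[
a_j=\frac{(z-7)(z+1)}{96},\qquad
\Delta b_0(j)=\frac{96z^2-512}{z^2(z^2-16)^2},\qquad
e_0(j)=\frac{4(z-1)}{z^2(z-2)^2},
\]
and so
\[
\Lambda b_0(j)-e_0(j)=\frac{6z^5-119z^4+596z^3+420z^2-6080z+5696}{3z^2(z-2)^2(z^2-16)^2}.
\]
For $j\geq2$ we have $y=z-11\geq0$, and the numerator equals
\[
6y^5+211y^4+2620y^3+13554y^2+25182y+6939>0 .
\]

\end{document}
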